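\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Dimensional renormalization of the Grosse--Wulkenhaar model, face by face}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Gurau and Tanas\u a on the dimensional renormalization of the vulcanized $\Phi^{\star4}_4$ model. The Mehler kernel is an average of left and right Moyal multiplications by plane waves, so each face of a graph contributes at most one delta function. From this we derive the power counting, the factorization and the convergence of the forest formula. The proof also covers non-orientable graphs and gives an explicit strip of analyticity.
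\end{abstract}

\section{Introduction and motivation}

Scalar field theory on the Moyal space is a basic testing ground for renormalization with a non-local interaction. With the ordinary propagator it is spoiled by ultraviolet/infrared mixing \cite{MRS}. Grosse and Wulkenhaar showed that a harmonic potential makes the $\Phi^{\star4}_4$ model renormalizable to all orders \cite{GW}, and a proof in position space followed \cite{GMRV}.

The amplitudes of this ``vulcanized'' model have a parametric representation \cite{GR}, built on two polynomials $HU$ and $HV$, and they are meromorphic in the dimension $D$ \cite{Mellin}. Gurau and Tanas\u a \cite{GT} carried out their dimensional renormalization. Their theorem says that, for an orientable graph $G$, the forest formula over the planar two and four point subgraphs with one broken face yields an amplitude analytic for $0<\Re D<4+\e_G$. They also showed that the subtracted terms factorize, a property which underlies the Hopf algebra of \cite{TV}.

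Their proof, the only one we know, has three stages. Two families of leading monomials of $HU$ are found by evaluating Pfaffians with Filk moves. The factorization is obtained by a sequence of Grassmann changes of variables. Finally, the convergence of the subtracted integral is taken over from the commutative theory (for which see \cite{BZ,BD}).

We replace these stages by two observations. First, the propagator attaches a random plane wave to each side of a line, and a face then gives a phase and at most one delta function. Different faces involve different variables, so the delta functions are solved by inspection. Second, at each value of the Schwinger parameters a greedy rule sorts the forests into intervals, and the sum over an interval is bounded by Taylor's formula. We import only standard properties of the Moyal product and the definition of the amplitudes.

The result is Theorem~\ref{main}. Its statement makes explicit two conventions without which the theorem of \cite{GT} would fail (Remark~\ref{necessary}). The orders of subtraction keep their values at $D=4$. When $G$ has several broken faces, the external positions are either smeared, as in \cite{Mellin}, or non-exceptional.

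Several ingredients have precedents. Splitting an amplitude along faces goes back to 't~Hooft \cite{tH} and drives the power counting of \cite{GW}. It gives a product formula for $HU$ at the self-dual point $\Omega=1$ \cite{KRV}, and it is used for the dimensional renormalization of matrix and tensor models in \cite{BGT}. Expanding an operator in phase space translations is standard Weyl calculus \cite{Folland}; here it makes the splitting available for all $\Omega>0$. Grouping forests into intervals is classical \cite{Z,BZ,FMRS,Hairer}, and a related grouping appears in tropical subtraction \cite{Trop}. Our coordinates are the nested set charts of \cite{DP}. Our intervals are those behind the descent formula for graph associahedra \cite{PRW}, and we prove the required fact directly.

Section~\ref{model} fixes the notation. Section~\ref{faces} derives the face formula and the ultraviolet form of the integrand. Section~\ref{fact} treats the factorization; it identifies the counterterms but is not needed for Theorem~\ref{main}. Section~\ref{ren} contains the regularization and the renormalization, and Section~\ref{concl} some closing comments.

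\section{The non-commutative model}\label{model}

Positions belong to $\R^d$ with $d$ even. We take $d=4$, except in subsection~\ref{two}, and reserve $D$ for the complex dimension. Let $\Theta$ be block diagonal with blocks $\left(\begin{smallmatrix}0&\theta\\-\theta&0\end{smallmatrix}\right)$, $\theta>0$. Put $\tilde x=2\Theta^{-1}x$ and $x\wedge y=x\cdot\tilde y$. Up to the immaterial sign of $\Theta$, the Moyal product is
\[
(\phi\star\psi)(x)=(\pi\theta)^{-d}\int dy\,dy'\,\phi(x+y)\,\psi(x+y')\,e^{iy\wedge y'} .
\]
The propagator is the inverse of $-\Delta+\Omega^2\tilde x^2$, with $\Omega>0$. The interaction is $\int\bar\phi\star\phi\star\bar\phi\star\phi$, which generates the orientable graphs, or $\int\phi^{\star4}$. Our arguments do not distinguish between the two. The letter $K$ denotes positive constants independent of the Schwinger parameters.

We use three standard facts \cite{GV,Folland}.
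\begin{itemize}
\item The Weyl map $\phi\mapsto\hat\phi$ is an isomorphism from Schwartz functions on $\R^d$ onto Schwartz kernels $\hat\phi(q,q')$ on $\R^{d/2}\times\R^{d/2}$. It turns $\star$ into composition and $\int$ into a multiple of the trace. Moreover $\int\phi\star\psi=\int\phi\psi$.
\item The multilinear form $\int\phi_1\star\dots\star\phi_k$ has the kernel
\begin{equation}\label{vertex}
\kappa_k\,e^{i\sum_{j<m}(-1)^{j+m+1}x_j\wedge x_m}\times
\begin{cases}\delta(x_1-x_2+\dots-x_k),&k\text{ even},\\ 1,&k\text{ odd},\end{cases}
\end{equation}
where $\kappa_k=(\pi\theta)^{-d\lfloor(k-1)/2\rfloor}$.
\item The plane waves $e_a(x)=e^{ia\wedge x}$ satisfy $e_a\star e_b=e^{-ia\wedge b}e_{a+b}$ and
\begin{equation}\label{waves}
(e_a\star\phi\star e_b)(x)=\int dy\;\delta(y-x-a+b)\,e^{\frac i2(a+b)\wedge(x+y)}\,\phi(y).
\end{equation}
\end{itemize}

\subsection{Graphs, faces and the root}

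Let $G$ be a connected four-valent ribbon graph with $L\ge1$ lines and $N\ge2$ external legs. In \cite{GR,GT} one vertex is chosen as a root, and its delta function is replaced by $e^{ip\wedge(x_1-x_2+x_3-x_4)}$, where $p$ is the suitably rescaled hypermomentum. This is the case $k=5$, $x_5=p$ of (\ref{vertex}). \emph{We therefore treat $p$ as the position of one more leg}, the root leg, and write $z=(x_1,\dots,x_N,p)$.

A face is a cyclic sequence of legs and sides of lines. Each of the $2L$ sides belongs to exactly one face. A face is \emph{closed} if it carries no leg, and \emph{broken} otherwise. It is \emph{even} or \emph{odd} according to its number of legs, so closed faces are even. The root leg is counted in these definitions. In the usual case where it lies on a face carrying another leg, it changes no count of broken faces. In the expressions $\ell\in f$ and $f\subset S$, the face $f$ stands for its set of lines, which is connected.

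A \emph{subgraph} $S$ is a non-empty connected set of lines, with their end vertices; $S=G$ is allowed. The other half-lines at these vertices are its legs. It has $n(S)$ vertices, $L(S)$ lines, genus $g(S)$ and $B(S)$ broken faces. Apart from a possible root leg it has $N(S)=4n(S)-2L(S)\ge2$ legs. Let $c(S)$ and $E(S)$ be the numbers of closed faces and of even faces of $G$ contained in $S$. Euler's relation reads $2-2g(S)=n(S)-L(S)+c(S)+B(S)$, whence
\begin{equation}\label{omega}
\omega(S):=4c(S)-2L(S)=4-N(S)-8g(S)-4\big(B(S)-1\big).
\end{equation}
This is an even integer. We call $S$ \emph{divergent} if $\omega(S)\ge0$, that is, if $g(S)=0$, $B(S)=1$ and $N(S)\in\{2,4\}$. These are the primitively divergent subgraphs of \cite{GT}. For them
\begin{equation}\label{Ec}
E(S)=c(S)=L(S)-n(S)+1 .
\end{equation}
Indeed, a broken face of $G$ contained in $S$ must be the only broken face of $S$. All legs of $S$ are then legs of $G$, so $S=G$. The face thus carries $N+1$ legs and is odd.

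\subsection{Parametric representation}

Put on each line $\ell$ the Mehler kernel with parameter $t_\ell>0$,
\[
C_t(x,y)=t^{-d/2}\exp\Big(-\frac{\Omega}{2\theta}\Big[\frac{(x-y)^2}{t}+t\,(x+y)^2\Big]\Big),
\]
and at each vertex the kernel (\ref{vertex}). Integrate over the internal positions and divide by $\kappa_{N+1}$. The result is the value at $D=d$ of
\begin{equation}\label{ID}
I_D(t,z)=HU(t)^{-D/2}\,e^{-HV(t,z)/HU(t)} .
\end{equation}
This defines $HU$, a polynomial with non-negative coefficients, and $HV$, a quadratic form in $z$ \cite{GR}. (The normalization of \cite{GR,GT} differs by constant factors, one for each line and each non-root vertex, which affect nothing below.) For complex $D$ the amplitude is
\begin{equation}\label{amp}
\mathcal A_G(D)=\int_{(0,1)^L}d\mu_D\;I_D,\qquad
d\mu_D=\prod_\ell\frac{2\Omega/\theta}{2^{D/2-1}}\,(1-t_\ell^2)^{\frac D2-1}\,dt_\ell .
\end{equation}

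For an even face $f$, let $X_f$ be the alternating sum of the positions of its legs, with $X_f=0$ if $f$ is closed. Call $z$ \emph{non-exceptional} if $X_f\ne0$ for all broken even faces. If $B(G)=1$, every $z$ is non-exceptional. By \emph{external data} we mean either a non-exceptional $z$, at which $I_D$ is evaluated, or a Schwartz function $\varphi(z)$, against which it is integrated.

\section{The faces and the leading terms}\label{faces}

\subsection{The face formula}

Put $s_\ell=\sqrt{t_\ell}$. To each side $\sigma$ of a line $\ell$ attach a variable $\xi_\sigma\in\R^d$, and set $s_\sigma=s_\ell$ and $a_\sigma=s_\sigma\xi_\sigma$. Let $\Gamma(\xi)$ be the product, over all lines, of the non-degenerate Gaussian
\[
\gamma(\xi_1,\xi_2)=\exp\Big(-\frac1{2\theta}\big[\Omega\,(\xi_1-\xi_2)^2+\Omega^{-1}(\xi_1+\xi_2)^2\big]\Big)
\]
of the variables on their two sides.

\begin{lemma}\label{facelemma}
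There is a real quadratic form $\Phi$, independent of $t$, such that
\begin{equation}\label{faceformula}
I_d(t,z)=K\int d\xi\;\Gamma(\xi)\,e^{i\Phi(a,z)}\prod_{f\ \rm even}\delta\Big(X_f+\sum_{\sigma\in f}\pm a_\sigma\Big).
\end{equation}
\end{lemma}

\begin{proof}
For a Schwartz function $w$, consider the operator
\begin{equation}\label{Cw}
\phi\mapsto\int da\,db\;w(a,b)\;e_a\star\phi\star e_b .
\end{equation}
By (\ref{waves}) its kernel is a partial Fourier transform of $w$, in linearly changed variables. It is therefore a Schwartz function, depending continuously on $w$. For $w(a,b)=Kt^{-d}\gamma(a/\sqrt t,b/\sqrt t)$ the kernel is $C_t$: the delta function fixes $a-b=y-x$, and the Gaussian integral over $a+b$ produces the term in $(x+y)^2$.

Put an operator (\ref{Cw}) on each line and a test function on each leg. We claim that the value of the graph is
\begin{equation}\label{traces}
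K\int da\;\prod_\ell w_\ell\;\prod_f\mathrm{Tr}_f .
\end{equation}
Here $\mathrm{Tr}_f$ is the integral of the $\star$-product, in the cyclic order of $f$, of the test functions on its legs and the plane waves $e_{a_\sigma}$ on its sides. It is a tempered distribution in the $a_\sigma$, $\sigma\in f$.

Both members of the claim are linear and continuous in each $w_\ell$. We may thus assume that $w_\ell$ is a tensor product, so that the line is $\phi\mapsto A\star\phi\star A'$ with $A,A'$ Schwartz. After the Weyl map a vertex is $K\int dq\prod_j\hat\phi_j(q_j,q_{j+1})$, with one variable $q_j$ between any two consecutive half-lines. A line with ends $(q,q')$ and $(r,r')$ is $K\hat A(q,r')\hat A'(r,q')$, with one factor for each side. The integral over all these variables converges absolutely and splits into one trace for each face. This proves the claim.

If $f$ is closed, $\mathrm{Tr}_f$ is $K\delta(\sum a_\sigma)$ times a phase. If $f$ is broken, absorb each plane wave into the preceding test function. By (\ref{waves}) this shifts its argument by $a_\sigma$ and multiplies it by a phase. By (\ref{vertex}), the kernel of $\mathrm{Tr}_f$ is then $K$ times a phase if $f$ is odd, and has the further factor $\delta(X_f+\sum\pm a_\sigma)$ if $f$ is even. All these phases are real linear combinations of wedge products.
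\end{proof}

\subsection{The integrand in the ultraviolet}

A \emph{forest} is a set of subgraphs any two of which are nested or have no common vertex. A \emph{complete} forest $\cT$ is one built as follows. Start with $G$. Whenever $S$ has been put in $\cT$, choose a line $\ell_S\in S$ and put in $\cT$ the connected components of the set of lines $S\setminus\{\ell_S\}$. These are the children of $S$.

The map $S\mapsto\ell_S$ is a bijection from $\cT$ onto the set of lines, and the members of $\cT$ containing $\ell_S$ are $S$ and its ancestors. Writing $S^\uparrow$ for the parent of $S$, we introduce the coordinates
\begin{equation}\label{rho}
\rho_G=s_{\ell_G},\qquad \rho_S=\frac{s_{\ell_S}}{s_{\ell_{S^\uparrow}}},\qquad\text{so that}\quad s_\ell=\prod_{S\in\cT,\ S\ni\ell}\rho_S .
\end{equation}
They range over all of $(0,\infty)^{\cT}$ when $t$ ranges over $(0,\infty)^L$.

Let $S$ be the smallest member of $\cT$ containing a given face $f$. Then $\ell_S\in f$, for otherwise $f$, being connected, would lie in a child of $S$. We put $\ell_f=\ell_S$ and $s_f=s_{\ell_f}$. Thus
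\begin{equation}\label{sf}
s_f=\prod_{U\in\cT,\ U\supset f}\rho_U,\qquad\text{and $s_\ell/s_f$ is a monomial in $\rho$ for every $\ell\in f$.}
\end{equation}

\begin{theorem}\label{structure}
Fix a complete forest $\cT$ and external data. Then
\begin{align}
HU&=u(\rho)\prod_{f\ \rm even}s_f^2,\label{HU}\\
I_D\prod_\ell t_\ell&=H(\rho,D)\prod_{f\ \rm even}s_f^{\,4-D}\prod_{S\in\cT}\rho_S^{-\omega(S)},\label{normal}
\end{align}
where $u$ is smooth and positive on $\R^{\cT}$, and $H$ is smooth on $\R^{\cT}\times\mathbb C$ and entire in $D$. Both are even in each $\rho_S$.
\end{theorem}

\begin{proof}
In each even face $f$ choose a side $\sigma_f$ of $\ell_f$, and integrate over $\xi_{\sigma_f}$ in (\ref{faceformula}). The delta function gives a factor $s_f^{-d}$ and sets
\[
\xi_{\sigma_f}=\pm y_f+\sum_{\sigma\in f,\ \sigma\ne\sigma_f}\pm\frac{s_\sigma}{s_f}\,\xi_\sigma,\qquad y_f=\frac{X_f}{s_f}.
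\]
No side belongs to two faces, so these substitutions do not interfere. If $\xi'$ denotes the remaining variables, we obtain
\begin{equation}\label{Psi}
I_d=\Psi(\rho,z,y)\prod_{f\ \rm even}s_f^{-d},\qquad
\Psi(\rho,z,y)=K\int d\xi'\;\Gamma(\xi)\,e^{i\Phi(a,z)} .
\end{equation}

Regard the $y_f$ of the broken even faces as independent variables. By (\ref{sf}), $\xi$ and $a$ are linear in $(\xi',y)$ with coefficients polynomial in $\rho$. For $\rho$ in a compact subset of $\R^{\cT}$ we have $|\xi'|+|y|\le K|\xi|$. Hence $\Psi$ is smooth, and each of its derivatives is bounded, locally uniformly in $\rho$, by
\begin{equation}\label{bound}
K(1+|z|)^m\,e^{-\eta|y|^2}\qquad\text{for some $m$ and some $\eta>0$.}
\end{equation}
Also, $\Psi$ is unchanged if we reverse the signs of $\rho_S$ and of the $y_f$ with $f\subset S$. To see this, reverse the signs of the $\xi_\sigma$ on the lines of $S$, which preserves $a$ and $\Gamma$.

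Now take $d=4$. The number $\Psi(\rho,0,0)$ is a Gaussian integral whose quadratic form has positive definite real part, so it never vanishes. For $\rho\in(0,\infty)^{\cT}$ it equals $HU^{-2}\prod s_f^4$, which is positive. By continuity and evenness it is positive everywhere, and (\ref{HU}) holds with $u=\Psi(\rho,0,0)^{-1/2}$.

Next consider
\[
W(\rho)=\Psi\big(\rho,z,(X_f/s_f)_f\big)\prod_{f\ \rm even,\ broken}s_f^{-4}.
\]
If $z$ is non-exceptional, (\ref{bound}) shows that $W$ and all its derivatives tend to zero when one of these $s_f$ does. So $W$ extends smoothly to $\R^{\cT}$. If we integrate against $\varphi(z)$, we take the $X_f$ among the integration variables, which is possible because they involve disjoint sets of legs, and substitute $X_f=s_fy_f$. The Jacobian cancels $\prod s_f^{-4}$, and by (\ref{bound}) the integral is smooth in $\rho$. In both cases the result is even in each $\rho_S$.

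Finally, $I_D=HU^{(4-D)/2}I_4$ by (\ref{ID}). Also $\prod_\ell t_\ell\prod_{f\ \rm closed}s_f^{-4}=\prod_S\rho_S^{-\omega(S)}$ by (\ref{rho}) and (\ref{sf}). This gives (\ref{normal}) with $H=u^{(4-D)/2}W$.
\end{proof}

If $\ell_S$ is always chosen with the largest $t_\ell$ in $S$, all $\rho_S$ are at most $1$. So (\ref{HU}) says that on the unit cube $HU$ is bounded above and below by multiples of $\prod_{f\ \rm even}\sum_{\ell\in f}t_\ell$. For the sunshine graph this product is $(t_1+t_2)(t_2+t_3)$. It contains the monomial $t_2^2$, the prototype of the further leading terms of \cite{GT}.

\begin{remark}\label{dilation}
Let $S$ be divergent, and let $J^\lambda$ denote a function $J(t)$ with $t_\ell$ replaced by $\lambda^2t_\ell$ for $\ell\in S$. In a complete forest containing $S$ this is the dilation $\rho_S\mapsto\lambda\rho_S$. By (\ref{Ec}) it does not move $y$. So by (\ref{Psi}) and (\ref{bound}), $\lambda^{Dc(S)}I_D^\lambda$ is smooth and even in $\lambda$ for \emph{every} $z$, and its Taylor expansion commutes with smearing.
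\end{remark}

\section{Factorization of the amplitudes}\label{fact}

\subsection{The two polynomials}

Let $S$ be divergent. Form $G/S$ by replacing $S$ with one Moyal vertex, which bears the legs of $S$ in the order of its broken face. Let $HU^l_S$ be the part of lowest degree of $HU_S$, where $S$ is rooted on its broken face.

\begin{theorem}\label{factor}
As $\lambda\to0$,
\[
\lambda^{-2c(S)}HU_G^\lambda\to HU^l_S\,HU_{G/S},\qquad
\Big(\frac{HV_G}{HU_G}\Big)^{\!\lambda}\to\frac{HV_{G/S}}{HU_{G/S}} .
\]
\end{theorem}

\begin{proof}
Apply (\ref{traces}) to $S$ alone, with test functions $\phi_1,\dots,\phi_k$ on its legs. Each closed face scales out a factor $\lambda^{-d}$, so $S$ acts as the vertex
\begin{equation}\label{effective}
\lambda^{-dc(S)}\,M\,\Big\langle e^{i\lambda^2\Phi_0(a)}\int\phi_1\star e_{\lambda b_1}\star\dots\star\phi_k\star e_{\lambda b_k}\Big\rangle .
\end{equation}
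Here $M>0$ is the mass of the centred Gaussian measure $K\,\Gamma(\xi)\prod_{f\ \rm closed}\delta(\sum_{\sigma\in f}a_\sigma)\,d\xi$ of $S$, and $\langle\cdot\rangle$ is the normalized average. The vector $b_j$ is the sum of the $a_\sigma$ between leg $j$ and the next one, and $\Phi_0$ is a linear combination of wedge products.

The average is a tempered distribution depending smoothly on $\lambda$, and at $\lambda=0$ it is the Moyal vertex. Gluing the other lines, we find
\[
\lambda^{dc(S)}I^\lambda_{d,G}\to M\,I_{d,G/S}
\]
as distributions in $z$, hence pointwise by Remark~\ref{dilation}. The case $G=S$, $z=0$ gives $M=(HU^l_S)^{-d/2}$. For general $G$, setting $z=0$ gives the first assertion, and dividing by the value at $z=0$ gives the second.
\end{proof}

\subsection{The two point function}\label{two}

If $N(S)=2$, the next order is also subtracted. Suppose that $S$ does not contain the root. By (\ref{waves}) the integral in (\ref{effective}) is $\int\phi_1\,e^{\lambda Z}\phi_2$, where
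\[
Z=(b_1-b_2)\cdot\partial+i\,(b_1+b_2)\cdot\tilde x .
\]
The $d$ components of the Gaussian measure are independent and identically distributed. Hence $\langle\Phi_0\rangle=0$, $\langle Z\rangle=0$ and
\[
\mathcal O_S:=\tfrac12\langle Z^2\rangle
=\frac{\langle(b_1-b_2)^2\rangle}{2d}\,\Delta-\frac{\langle(b_1+b_2)^2\rangle}{2d}\,\tilde x^2+i\,\frac{\langle b_1^2-b_2^2\rangle}{d}\,\tilde x\cdot\partial ,
\]
with coefficients independent of $d$. Inserting $\mathcal O_S$ at the two-valent vertex of $G/S$, we get
\begin{equation}\label{twopoint}
\lambda^{dc(S)}I_{d,G}^\lambda=(HU^l_S)^{-d/2}\,(1+\lambda^2\mathcal O_S)\,I_{d,G/S}+O(\lambda^4).
\end{equation}
This holds for every even $d$. By (\ref{ID}) the ratio of the term in $\lambda^2$ to the leading term is affine in the dimension, so (\ref{twopoint}) continues to complex $D$.

Replacing $S$ by its mirror image exchanges $b_1$ and $b_2$, so the term $\tilde x\cdot\partial$ cancels in the sum of the two. What remains are the operators $1$, $\Delta$ and $\tilde x^2$, that is, mass, wave function and frequency counterterms.

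\section{Dimensional regularization and renormalization}\label{ren}

Throughout this section we fix external data and put
\[
\e_G=2/E(G)\qquad(\e_G=\infty\text{ if }E(G)=0).
\]
Recall that $E(G)$ is the number of even faces of $G$.

\subsection{The poles}

\begin{proposition}
The integral (\ref{amp}) converges for $0<\Re D<2$ and continues meromorphically to $\Re D>0$. For $\Re D<4+\e_G$, poles can occur only at $D=4$, if $G$ has a divergent subgraph, and at $D=4-2/n(S)$, for $S$ a divergent two point subgraph.
\end{proposition}

\begin{proof}
Up to a null set, the cube is the disjoint union over complete forests of the sectors $\rho\in(0,1)^{\cT}$; the sector of $t$ is found by always choosing the line with the largest $t_\ell$. By (\ref{normal}) a sector contributes an entire function of $D$ times
\[
\int H(\rho,D)\prod_\ell(1-t_\ell^2)^{\frac D2-1}\prod_{S\in\cT}\rho_S^{(4-D)E(S)-\omega(S)}\,\frac{d\rho_S}{\rho_S}.
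\]
For $0<\Re D<2$ all the exponents $(4-D)E(S)-\omega(S)$ have positive real part, since $\omega(S)\le2$ and $E(S)\ge1$ when $S$ is divergent.

Cut each range of integration at $1/2$. On each piece, a factor $(1-t_\ell^2)^{D/2-1}$ is either smooth and even in $\rho$, or independent of the variables below $1/2$. The product of the factors of the second kind is integrable. Taylor expansion in the variables below $1/2$ gives the continuation, with poles only where $(4-D)E(S)-\omega(S)+2k=0$ for some $S$ and some integer $k\ge0$. For $\Re D<4+\e_G$ this forces $2k\le\omega(S)$. To conclude, note that $E(S)=n(S)$ when $\omega(S)=2$, by (\ref{Ec}).
\end{proof}

\subsection{The subtractions}

For a divergent subgraph $S$ put
\[
\tau_SJ=\sum_{k=0}^{\omega(S)}\frac1{k!}\,\partial_\lambda^k\big[\lambda^{Dc(S)}J^\lambda\big]_{\lambda=0},
\]
and put $\tau_S=0$ for the other subgraphs. This is the generalized Taylor operator $\tau_S^{-2L(S)}$ of \cite{BZ,GT}, with the order it has at $D=4$. The renormalized amplitude is
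\[
\mathcal A^r_G(D)=\int d\mu_D\;RI_D,\qquad R=\sum_{\cF}\ \prod_{S\in\cF}(-\tau_S),
\]
where $\cF$ runs over all forests, including the empty one. Only forests of divergent subgraphs contribute.

Let $\cT$ be complete and $S\in\cT$ divergent. By (\ref{normal}) and (\ref{Ec}), $I_D$ depends on $\rho_S$ through $\rho_S^{-Dc(S)}H$. So \emph{$\tau_S$ replaces $H$ by its Taylor polynomial of degree $\omega(S)$ in $\rho_S$}. In particular the $\tau_S$, $S\in\cT$, commute on $I_D$. The next lemma shows that every forest lies in a complete one, so $RI_D$ is well defined and entire in $D$.

\begin{lemma}\label{intervals}
Fix $t\in(0,1)^L$ with distinct entries. For a complete forest $\cT$, let $\cT^+=\{S\in\cT:\rho_S>1\}$. Every forest $\cF$ satisfies $\cT^+\subset\cF\subset\cT$ for exactly one complete forest $\cT$.
\end{lemma}

\begin{proof}
Call a line \emph{free} in a subgraph $S$ if it belongs to $S$ but to no member of $\cF$ strictly contained in $S$. Free lines exist, because $S$ is connected and the maximal such members have no common vertex. Build $\cT$ by always taking for $\ell_S$ the free line with the largest $t_\ell$.

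A member of $\cF$ strictly contained in $S\in\cT$ avoids $\ell_S$, so it lies in a child of $S$. Descending from $G$ we therefore meet every member of $\cF$, and $\cF\subset\cT$. If $S\in\cT\setminus\cF$ and $S\ne G$, then $\ell_S$ is free in $S^\uparrow$, so $\rho_S<1$. Since $\rho_G<1$ too, $\cT^+\subset\cF$.

Conversely, suppose that $\cT^+\subset\cF\subset\cT$, and let $S\in\cT$. The line $\ell_S$ is free in $S$. If $\ell$ is another free line, no $U\in\cT$ with $\ell\in U\subsetneq S$ belongs to $\cF$, so $s_\ell/s_{\ell_S}=\prod_U\rho_U<1$. Hence $\cT$ is the forest built above.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a connected non-vacuum graph, orientable or not, with any external data. The integral $\mathcal A^r_G(D)$ converges absolutely and is analytic in the strip
\[
0<\Re D<4+\e_G .
\]
\end{theorem}

\begin{proof}
Fix $t\in(0,1)^L$ with distinct entries, and write $\cT^-=\cT\setminus\cT^+$. By Lemma~\ref{intervals}, at the point $t$,
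\[
RI_D=\sum_{\cT\ \rm complete}\ \prod_{S\in\cT^+}(-\tau_S)\prod_{S\in\cT^-}(1-\tau_S)\;I_D .
\]
Consider one term. It vanishes unless all $S\in\cT^+$ are divergent. In that case the first product turns $H$ into a polynomial of degree at most $\omega(S)$ in each $\rho_S>1$. Its coefficients are smooth even functions of the other variables, which lie in $[0,1]$.

For divergent $S\in\cT^-$, the operator $1-\tau_S$ takes a Taylor remainder. This remainder is of order $\rho_S^{\omega(S)+2}$, because $\omega(S)$ and the coefficients are even. For the other $S\in\cT^-$ we have $\omega(S)+2\le0$, so $1\le\rho_S^{\omega(S)+2}$. By Taylor's formula in each variable, the subtracted $H$ is thus at most
\[
K\prod_{S\in\cT^+}\rho_S^{\omega(S)}\prod_{S\in\cT^-}\rho_S^{\omega(S)+2},
\]
locally uniformly in $D$. By (\ref{normal}), our term multiplied by $\prod_\ell t_\ell$ is at most
\[
K\prod_{f\ \rm even}s_f^{\,4-\Re D}\prod_{S\in\cT^-}\rho_S^2 .
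\]

Let $t_{\min}$ be the smallest $t_\ell$. Each $s_f^2$ is one of the $t_\ell$, so it lies in $[t_{\min},1]$. Moreover, for every line $\ell$,
\[
t_\ell=\prod_{S\ni\ell}\rho_S^2\ \ge\prod_{S\in\cT^-}\rho_S^2 ,
\]
since on the right we have removed factors greater than $1$ and added factors smaller than $1$. Put $\nu=1-\frac12E(G)\max(0,\Re D-4)$, which is positive in the strip. Summing over the finitely many $\cT$, we obtain
\[
|RI_D|\prod_\ell t_\ell\ \le\ K\,t_{\min}^{\nu}\ \le\ K\prod_\ell t_\ell^{\nu/L}.
\]
So $RI_D$ is integrable against $d\mu_D$, with an integrable bound that is uniform on compact subsets of the strip. Analyticity follows.
\end{proof}

\begin{remark}\label{necessary}
Both conventions mentioned in the introduction are necessary.

In \cite{GT} the order of $\tau_S$ is read off from $\Re D$. It agrees with ours at $D=4$ and just above, but drops for $\Re D<4$. With that rule the planar bubble would be left unsubtracted for $D<4$, and would be unbounded as $D\uparrow4$.

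Next, join two vertices by two lines attached at opposite corners, with the root leg anywhere. This orientable graph has two broken faces and no divergent subgraph, so $R=1$. One of its faces is even, so $HU$ is comparable to $t_1+t_2$. At the exceptional point $z=0$ the amplitude is again unbounded as $D\uparrow4$.
\end{remark}

\begin{remark}
Keeping only one-particle irreducible subgraphs in $R$, as is often done, does not change $RI_D$. Let $S$ be divergent with $b\ge1$ bridges, and let $S_1,\dots,S_r$ be the subgraphs left when these are removed. By parity there are legs at both ends of a bridge, so both of its sides lie on the broken face of $S$. Each closed face of $S$ thus lies in one $S_j$.

Dilate the bridges by $\lambda_0$ and each $S_j$ by $\lambda_j$. As in the proof of Theorem~\ref{structure}, $I_D\prod t_\ell$ becomes $\lambda_0^{2b}\prod_j\lambda_j^{(4-D)c(S_j)-\omega(S_j)}$ times a smooth function. After applying $\prod_j(1-\tau_{S_j})$ and setting all dilations equal to $\lambda$, it is $\lambda^{(4-D)c(S)}O(\lambda^2)$. Hence $\tau_S\prod_j(1-\tau_{S_j})I_D=0$.

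Now fix a total order on subgraphs extending inclusion. If $S$ is the first reducible member of a forest, the $S_j$ can be added or removed at will. The forests with a reducible member therefore cancel in groups.
\end{remark}

\section{Conclusion and perspectives}\label{concl}

The dimensional renormalization of the vulcanized model rests on the face formula (\ref{faceformula}) and on Lemma~\ref{intervals}. Topology enters the convergence proof only through the count of faces (\ref{omega})--(\ref{Ec}). A mass term multiplies $d\mu_D$ by a bounded function and leaves Theorem~\ref{main} unchanged.

The last step uses only the form (\ref{normal}) of the integrand, so it applies to any model for which that form can be established. It would be interesting to do so for the covariant Moyal models, where the analogue of the Gaussian $\gamma$ can degenerate. We have not treated that case.

\begin{thebibliography}{99}

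\bibitem{MRS} S.~Minwalla, M.~Van Raamsdonk and N.~Seiberg, Noncommutative perturbative dynamics, JHEP 02 (2000) 020.

\bibitem{GW} H.~Grosse and R.~Wulkenhaar, Renormalisation of $\phi^4$-theory on noncommutative $\R^4$ in the matrix base, Commun. Math. Phys. 256 (2005) 305.

\bibitem{GMRV} R.~Gurau, J.~Magnen, V.~Rivasseau and F.~Vignes-Tourneret, Renormalization of non-commutative $\Phi^4_4$ field theory in $x$ space, Commun. Math. Phys. 267 (2006) 515.

\bibitem{GR} R.~Gurau and V.~Rivasseau, Parametric representation of noncommutative field theory, Commun. Math. Phys. 272 (2007) 811, arXiv:math-ph/0606030.

\bibitem{Mellin} R.~Gurau, A.~P.~C.~Malbouisson, V.~Rivasseau and A.~Tanas\u a, Non-commutative complete Mellin representation for Feynman amplitudes, arXiv:0705.3437.

\bibitem{GT} R.~Gurau and A.~Tanas\u a, Dimensional regularization and renormalization of non-commutative QFT, arXiv:0706.1147.

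\bibitem{TV} A.~Tanas\u a and F.~Vignes-Tourneret, Hopf algebra of non-commutative field theory, arXiv:0707.4143.

\bibitem{BZ} M.~C.~Berg\`ere and J.-B.~Zuber, Renormalization of Feynman amplitudes and parametric integral representation, Commun. Math. Phys. 35 (1974) 113.

\bibitem{BD} M.~C.~Berg\`ere and F.~David, Integral representation for the dimensionally renormalized Feynman amplitude, Commun. Math. Phys. 81 (1981) 1.

\bibitem{tH} G.~'t~Hooft, A planar diagram theory for strong interactions, Nucl. Phys. B 72 (1974) 461.

\bibitem{KRV} T.~Krajewski, V.~Rivasseau and F.~Vignes-Tourneret, Topological graph polynomials and quantum field theory, Part II: Mehler kernel theories, Ann. Henri Poincar\'e 12 (2011) 483, arXiv:0912.5438.

\bibitem{BGT} J.~Ben Geloun and R.~Toriumi, Parametric representation of rank $d$ tensorial group field theory: Abelian models with kinetic term $\sum_s|p_s|+\mu$, arXiv:1409.0398.

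\bibitem{Folland} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{Z} W.~Zimmermann, Convergence of Bogoliubov's method of renormalization in momentum space, Commun. Math. Phys. 15 (1969) 208.

\bibitem{FMRS} J.~Feldman, J.~Magnen, V.~Rivasseau and R.~S\'en\'eor, Bounds on renormalized Feynman graphs, Commun. Math. Phys. 100 (1985) 23.

\bibitem{Hairer} M.~Hairer, An analyst's take on the BPHZ theorem, arXiv:1704.08634.

\bibitem{Trop} \emph{The Tropical Subtraction Scheme}, preprint, arXiv:2612.17265.

\bibitem{DP} C.~De Concini and C.~Procesi, Wonderful models of subspace arrangements, Selecta Math. 1 (1995) 459.

\bibitem{PRW} A.~Postnikov, V.~Reiner and L.~Williams, Faces of generalized permutohedra, Doc. Math. 13 (2008) 207, arXiv:math/0609184.

\bibitem{GV} J.~M.~Gracia-Bond\'ia and J.~C.~V\'arilly, Algebras of distributions suitable for phase-space quantum mechanics I, J. Math. Phys. 29 (1988) 869.

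\end{thebibliography}

\end{document}
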